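\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{problem*}{Problem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The $H\Z$-length of a free group is at least $\omega^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lower central series of Bousfield's $H\Z$-localization of a noncyclic
free group was known to have length at least $\omega+2$. We prove that its
length is at least $\omega^\omega$, and that no term of index less than
$\omega^\omega$ is solvable. The same holds for the $H\Q$-localization, and
for every group with first Betti number at least two and trivial rational
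second homology. We also obtain a countable transfinitely nilpotent group with
$H_1=\Z^2$ and $H_2=0$ whose lower central series has length at least
$\omega^\omega$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{transfinite lower central series} of a group $G$ is given by
\[
 \gamma_1(G)=G,\qquad \gamma_{\alpha+1}(G)=[\gamma_\alpha(G),G],\qquad
 \gamma_\alpha(G)=\bigcap_{\beta<\alpha}\gamma_\beta(G)
 \quad\text{for limit }\alpha.
\]
Its \emph{length} is the first ordinal at which it becomes constant. If it
ends at the trivial group, $G$ is \emph{transfinitely nilpotent}.

A homomorphism is \emph{$2$-connected} if it is bijective on $H_1$ and
surjective on $H_2$. By a theorem of Stallings \cite{Sta}, a $2$-connected
map $F\to G$ from a free group induces isomorphisms
$F/\gamma_n(F)\cong G/\gamma_n(G)$ for all finite $n$. This is the main
source of Baumslag's parafree groups \cite{Bau}. It leaves open what happens
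beyond $\omega$.

The universal group for this question is Bousfield's
\emph{$H\Z$-localization} $G\to EG$, the terminal $2$-connected map out of
$G$ \cite{Bou75,Bou77}. If $G=\pi_1(X)$, then $EG$ is the fundamental group
of the homology localization of $X$. The group $EG$ is transfinitely
nilpotent, and the length of its lower central series is the
\emph{$H\Z$-length} of $G$. For finitely generated $G$, the quotient
$EG/\gamma_\omega(EG)$ is the pronilpotent completion $\widehat G$. The basic
case of the theory goes back to \cite{Bou77}.

\begin{problem*}
What is the $H\Z$-length of a noncyclic free group $F$?
\end{problem*}

Bousfield proved that $H_2(\widehat F)$ is uncountable, so the length is at
least $\omega+1$. Ivanov and Mikhailov raised the bound to $\omega+2$
\cite{IM18}, and obtained $\omega+1$ for the rational version \cite{IM19}.
We know of no better bounds. Groups with longer series were constructed in
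\cite{CO,Mik}, but they do not receive $2$-connected maps from free groups.
Recently Ionin and Mikhailov \cite{IoM} disproved the analogues of the
Parafree Conjecture for Lie rings and associative algebras. One of their
algebras receives a $2$-connected map from a free algebra and has
augmentation series of length $\omega^2$.

In this paper we show that for groups the series continues past every
$\omega^n$.

\subsection{The length of the localization}

For a subring $R\subseteq\Q$, let $E_RG$ be the $HR$-localization of $G$, so
that $E_\Z=E$. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:A}
Let $F$ be a noncyclic free group. Then:
\begin{enumerate}
\item the $HR$-length of $F$ is at least $\omega^\omega$ for every subring
$R\subseteq\Q$;
\item $H_2(EF/\gamma_\alpha(EF))\neq0$ for every ordinal
$2\leq\alpha<\omega^\omega$.
\end{enumerate}
\end{theorem}

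Thus Bousfield's theorem that $H_2(\widehat F)\neq0$ persists at every stage
below $\omega^\omega$. Theorem~\ref{thm:A} follows from a more general
statement.

\begin{theorem}\label{thm:B}
Let $G$ be a group satisfying one of the following conditions:
\begin{enumerate}
\item $H_2(G;\Q)=0$ and $\dim H_1(G;\Q)\geq2$;
\item $G$ has a noncyclic free quotient.
\end{enumerate}
Then $\gamma_\alpha(E_RG)$ is not solvable, for every subring $R\subseteq\Q$
and every $\alpha<\omega^\omega$.
\end{theorem}

The second condition covers, for example, closed orientable surface groups of
genus at least two and pure braid groups on at least three strands.

\subsection{Groups with the lower central quotients of a free group}

The next theorem is a group-theoretic counterpart of
\cite[Theorem~4]{IoM}.

\begin{theorem}\label{thm:C}
There is a countable group $P$ such that:
\begin{enumerate}
\item $H_1(P)\cong\Z^2$ and $H_2(P)=0$, so that $P$ has the same quotients
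$P/\gamma_n(P)$, $n<\omega$, as a free group of rank two;
\item $P$ is transfinitely nilpotent;
\item $\gamma_\alpha(P)$ is not solvable for any $\alpha<\omega^\omega$.
\end{enumerate}
\end{theorem}

Our results are lower bounds. We do not determine whether the $H\Z$-length of
a free group equals $\omega^\omega$, and we do not treat coefficients
$\Z/p$. Finite generation of $P$ is not claimed.

\subsection{The method}

We start from a relation $[b,y][t,u]=1$ in the completion of the free group
on $t,b$, of the kind used in \cite{IM19}. It lifts to a word $w$ that can be
evaluated on any two elements of a local group. Evaluating $w$ multiplies a
suitable notion of depth by $\omega$. Iteration therefore gives elements of
depth $\omega^n$, and the difficulty is to show that they are nontrivial.

We detect them by actions on \emph{hypercentral} modules. Since $H_2$
vanishes, cocycles with values in the duals of these modules can be prescribed
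freely on two generators. The key fact is that there are hypercentral modules
which are divisible over the whole group algebra
(Proposition~\ref{prop:divisible}). They allow us to construct a cocycle that
vanishes on the values of $t$, $b$ and $u$ but not on the value of $y$,
although $y$ is an infinite product of commutators in $t$ and $b$. The value
of $w$ then acts nontrivially on another hypercentral module, and the argument
can be repeated. The use of solvable quotients and their Ore localizations
follows Cochran--Orr--Teichner \cite{COT} and Cochran--Harvey \cite{CH}.

\subsection{Organization}

Section~\ref{sec:prelim} recalls localization and introduces depth.
Section~\ref{sec:word} constructs the word $w$, and
Section~\ref{sec:modules} studies hypercentral modules.
Section~\ref{sec:detect} proves that the iterated values of $w$ are
nontrivial. The three theorems are deduced in Section~\ref{sec:proofs}.

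\section{Preliminaries on transfinite series}\label{sec:prelim}

We write $[g,h]=ghg^{-1}h^{-1}$. Homology has integer coefficients unless
indicated otherwise. From here until Section~\ref{sec:proofs}, $F$ is the
free group on $t,b$.

\subsection{Localization}

Let $R\subseteq\Q$ be a subring. A homomorphism $A\to B$ is
\emph{$R$-$2$-connected} if it is bijective on $H_1(-;R)$ and surjective on
$H_2(-;R)$. A group $\Gamma$ is \emph{$HR$-local} if
$\Hom(B,\Gamma)\to\Hom(A,\Gamma)$ is bijective for every such homomorphism.
A $2$-connected map is $R$-$2$-connected, so an $HR$-local group is
$H\Z$-local. We use two results of Bousfield \cite{Bou75,Bou77}.
\begin{enumerate}
\item[(B1)] There is a functor $E_R$ with a natural $R$-$2$-connected map
$G\to E_RG$ such that $E_RG$ is $HR$-local.
\item[(B2)] Every $H\Z$-local group is transfinitely nilpotent.
\end{enumerate}
The \emph{$HR$-length} of $G$ is the first ordinal at which the $R$-lower
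central series of $E_RG$ becomes trivial. For $R=\Z$ this is the ordinary
lower central series. In general its $\alpha$th term contains
$\gamma_\alpha(E_RG)$, which is all we need to know about it.

\subsection{Depth}

For a group $H$ and an ordinal $\alpha\geq1$, put
\[
 K_\alpha(H)=\{g\in H\mid [g,\gamma_\beta(H)]\subseteq
 \gamma_{\beta+\alpha}(H)\text{ for all }\beta\geq1\}.
\]
This is the intersection of the centralizers of the normal sections
$\gamma_\beta(H)/\gamma_{\beta+\alpha}(H)$, so it is a normal subgroup. We
have $K_1(H)=H$ and, taking $\beta=1$,
\begin{equation}\label{eq:K-gamma}
 [K_\alpha(H),H]\subseteq\gamma_\alpha(H).
\end{equation}

\begin{lemma}\label{lem:depth}
Let $F\to L$ be surjective on abelianizations, and let $\iota\colon L\to H$ be
a homomorphism sending $t$ and $b$ into $K_\alpha(H)$. Then
$\iota(\gamma_\omega(L))\subseteq K_{\alpha\cdot\omega}(H)$.
\end{lemma}

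\begin{proof}
We omit $H$ from the notation $\gamma_\beta(H)$ and $K_\alpha(H)$.

First, two homomorphisms $L\to H/\gamma_\delta$ that agree on $t,b$ are equal.
Indeed, if they agree modulo $\gamma_\beta$ with $\beta<\delta$, their ratio
is a homomorphism from $L$ to the central section
$\gamma_\beta/\gamma_{\beta+1}$. It kills $t$ and $b$, so it is trivial. The
claim follows by induction on $\beta$.

Let $g\in\gamma_\beta$. Modulo $\gamma_{\beta+\alpha}$, the homomorphisms
$\iota$ and $g\iota g^{-1}$ agree on $t,b$, hence on $L$. Therefore
$\iota(L)\subseteq K_\alpha$.

For finite $n\geq1$, the three subgroups lemma gives
\[
 [[K_{\alpha\cdot n},K_\alpha],\gamma_\beta]\subseteq
 [\gamma_{\beta+\alpha},K_{\alpha\cdot n}]\,
 [\gamma_{\beta+\alpha\cdot n},K_\alpha]
 \subseteq\gamma_{\beta+\alpha\cdot(n+1)}.
\]
Thus $\iota(\gamma_n(L))\subseteq K_{\alpha\cdot n}$ for all $n$. Finally,
$\bigcap_nK_{\alpha\cdot n}=K_{\alpha\cdot\omega}$, since the ordinals
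$\beta+\alpha\cdot n$ are cofinal in $\beta+\alpha\cdot\omega$.
\end{proof}

\section{A relation in the completed free group}\label{sec:word}

Let $\widehat\gamma_n$ be the kernel of $\widehat F\to F/\gamma_n(F)$. The
Lie ring $\mathfrak g=\bigoplus_n\gamma_n(F)/\gamma_{n+1}(F)$ is generated by
$t$ and $b$, so
\begin{equation}\label{eq:generation}
 \mathfrak g_n=[b,\mathfrak g_{n-1}]+[t,\mathfrak g_{n-1}],\qquad n\geq2.
\end{equation}
For $y,u\in F$ and $y',u'\in\gamma_{n-1}(F)$, we have
\begin{equation}\label{eq:correction}
 [b,yy'][t,uu']\equiv[b,y][t,u]\cdot[b,y'][t,u']\pmod{\gamma_{n+1}(F)}.
\end{equation}
By successive approximation, every element of $\widehat\gamma_2$ therefore has
the form $[b,y][t,u]$ with $y,u\in\widehat F$.

Let $t$ act on $\Z[[x]]$ as multiplication by $1+x$. The group
$\Z[[x]]\rtimes\langle t\rangle$ is an inverse limit of nilpotent groups, so
there is a continuous homomorphism
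\[
 \widehat F\to\Z[[x]]\rtimes\langle t\rangle,\qquad
 z\mapsto(\pi(z),t^{e(z)}),
\]
with $t\mapsto(0,t)$ and $b\mapsto(1,1)$. It satisfies
\begin{equation}\label{eq:pi}
 \pi(zz')=\pi(z)+(1+x)^{e(z)}\pi(z'),
\end{equation}
and $\pi(\widehat\gamma_n)\subseteq x^{n-1}\Z[[x]]$ for $n\geq2$. The next
lemma is a form of a construction in \cite{IM19}.

\begin{lemma}\label{lem:relation}
There are $y,u\in\widehat\gamma_2$ such that $[b,y][t,u]=1$, the series
$\pi(y)$ is transcendental over $\Q(x)$, and $\pi(u)=0$.
\end{lemma}

\begin{proof}
Start with $y=u=1$. At step $n\geq3$ we have $[b,y][t,u]\in\gamma_n(F)$. By
\eqref{eq:generation} and \eqref{eq:correction}, we can multiply $y$ and $u$
by elements $y',u'\in\gamma_{n-1}(F)$ so that this product lies in
$\gamma_{n+1}(F)$. The limits are elements of $\widehat\gamma_2$ satisfying
the relation.

Put $b_i=(\operatorname{ad}t)^ib\in\mathfrak g_{i+1}$. For $r\geq1$, a
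telescoping sum gives
\[
 [b,b_{2r}]=\Bigl[t,\sum_{i=0}^{r-1}(-1)^i[b_i,b_{2r-1-i}]\Bigr].
\]
Hence at step $n=2r+2$ we may add $b_{2r}$ to the class of $y'$, provided that
we adjust $u'$. This changes the coefficient of $x^{2r}$ in $\pi(y)$ by one,
and later steps do not affect that coefficient. So $\pi(y)$ can take
uncountably many values, while only countably many series are algebraic over
$\Q(x)$. Finally, applying $\pi$ to the relation gives $x\pi(u)=0$.
\end{proof}

Fix such $y$ and $u$, and put $f=\pi(y)$. Each $z\in\widehat F$ can be written
as $z=a_z[b,z'][t,z'']$ with $a_z\in F$ and $z',z''\in\widehat F$. Fix one such
expression for every $z$. Choose a countable set $\Xi\subseteq\widehat F$ that
contains $y,u$ and is closed under $z\mapsto z'$ and $z\mapsto z''$. Define
\[
 L=\langle t,b,\ \xi_z\ (z\in\Xi)\mid
 \xi_z=a_z[b,\xi_{z'}][t,\xi_{z''}]\rangle,
 \qquad w=[b,\xi_y][t,\xi_u]\in L.
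\]
Such systems of equations describe $H\Z$-localization in general; see
\cite{FOS}. The assignment $\xi_z\mapsto z$ gives a homomorphism
$L\to\widehat F$, through which we regard $\pi$ and $e$ as functions on $L$.

\begin{lemma}\label{lem:L}
The map $F\to L$ is $2$-connected, and $w\in\gamma_\omega(L)$.
\end{lemma}

\begin{proof}
After abelianization the relators become $\xi_z-a_z$. These are linearly
independent and eliminate the $\xi_z$. Thus $H_1(F)\cong H_1(L)$ and
$H_2(L)=0$. By Stallings' theorem, $L\to\widehat F$ induces isomorphisms
$L/\gamma_n(L)\cong F/\gamma_n(F)$. Its kernel is therefore
$\gamma_\omega(L)$, and it contains $w$.
\end{proof}

\section{Hypercentral modules}\label{sec:modules}

Modules are left modules over rational group algebras. A $G$-module is
\emph{hypercentral} if it is the union of a continuous ascending chain of
submodules, starting at $0$, on whose successive quotients $G$ acts trivially.
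Equivalently, it has a well-ordered basis $(w_i)$ such that
\[
 gw_i-w_i\in\operatorname{span}(w_j\mid j<i),\qquad g\in G.
\]
This class is closed under quotients, extensions, direct sums, tensor products
and restriction along homomorphisms. If $G$ is finitely generated, induction
on $i$ shows that a hypercentral module is a union of finite-dimensional
unipotent submodules.

We write $W^*=\Hom_\Q(W,\Q)$, with $(g\lambda)(v)=\lambda(g^{-1}v)$. If $W$ is
hypercentral and $k\in G$, then $k$ is locally unipotent on $W$. Hence
$\phi(k-1)$ acts on both $W$ and $W^*$ for every $\phi\in\Q[[x]]$.

\subsection{Cocycles}

A \emph{cocycle} is a map $c$ from a group to a module satisfying
$c(gh)=c(g)+gc(h)$. If $n$ acts trivially on the module, then
\begin{equation}\label{eq:commutator}
 c([g,n])=(g-1)c(n),\qquad c([n,g])=(1-g)c(n).
\end{equation}

\begin{lemma}\label{lem:cocycles}
Let $F\to B$ be a homomorphism, and let $W$ be a hypercentral $B$-module.
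\begin{enumerate}
\item If $H_1(F;\Q)\to H_1(B;\Q)$ is injective and $H_2(B;\Q)=0$, then a
cocycle $B\to W^*$ can be chosen with arbitrary values on the images of $t$
and $b$.
\item If $H_1(F;\Q)\to H_1(B;\Q)$ is surjective, then a cocycle $B\to W^*$ is
determined by these two values.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relative homology group $H_2(B,F;\Q)$ of the map vanishes. Long exact
sequences and direct limits along the chain defining $W$ give
$H_2(B,F;W)=0$. Its dual is $H^2(B,F;W^*)$, so
$H^1(B;W^*)\to H^1(F;W^*)$ is surjective. Coboundaries on $F$ also come from
$B$. Hence every cocycle on the free group $F$ comes from $B$.

(2) Let $J$ be the quotient of the augmentation ideal of $\Q B$ by the left
ideal generated by the images of $t-1$ and $b-1$. The cocycles vanishing on
$t,b$ form the space $\Hom_B(J,W^*)=(W\otimes_BJ)^*$. By hypothesis
$\Q\otimes_BJ=0$. Induction along the chain gives $W\otimes_BJ=0$.
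\end{proof}

\subsection{Divisible modules}

\begin{proposition}\label{prop:divisible}
Suppose that a group $G$ acts faithfully on a hypercentral module. Then there
is a nonzero hypercentral $G$-module $\cO$ with the following properties.
\begin{enumerate}
\item Every nonzero element of $\Q G$ acts surjectively on $\cO$, and hence
injectively on $\cO^*$.
\item If $1\neq k\in G$ and $0\neq\lambda\in\cO^*$, then $\lambda$ and
$f(k-1)\lambda$ are linearly independent over $\Q G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be faithful, with a well-ordered basis $(w_i)$ as above. Let $\cO$ be
the unital algebra of functions on $G$ generated by the functions
$h\mapsto\xi(hv)$, where $\xi\in W^*$ and $v\in W$. The group acts by
$(g\varphi)(h)=\varphi(hg)$. For fixed $\xi$ these generators form a quotient
of $W$. Thus $\cO$ is a quotient of the tensor algebra of a direct sum of
copies of $W$, and is hypercentral.

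\emph{Step 1: reduction to a unipotent matrix group.}
Let $S\subseteq G$ be a finite set containing $1$, and put
$G_0=\langle S\rangle$. Choose a finite-dimensional $G_0$-submodule
$W_0\subseteq W$ on which the elements of $S$ act by distinct operators.
Gaussian elimination gives indices $i_1<\dots<i_r$ and a basis
$v_1,\dots,v_r$ of $W_0$ such that
\[
 v_q\in w_{i_q}+\operatorname{span}(w_j\mid j<i_q),\qquad
 \xi_p(v_q)=\delta_{pq},
\]
where $\xi_p$ is the coordinate of $w_{i_p}$. For every $h\in G$, the matrix
$A(h)=(\xi_p(hv_q))_{p,q}$ belongs to the upper unitriangular group
$\UT_r(\Q)$. For $g\in G_0$, the matrix $A(g)$ represents the action of $g$ on
$W_0$, and
\[
 A(hg)=A(h)A(g),\qquad h\in G.
\]
Let $\cO_0$ be the algebra of polynomial functions on $\UT_r$, with $G_0$
acting by right translation. Composition with $A$ is a $G_0$-equivariant
unital homomorphism $\cO_0\to\cO$. Multiplication then gives a surjection of
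$G_0$-modules
\begin{equation}\label{eq:surjection}
 \cO_0\otimes\cO\twoheadrightarrow\cO.
\end{equation}

The convolution algebra $\cO_0^*$ is the completed enveloping algebra of the
Lie algebra of $\UT_r$. It is a domain, because its associated graded algebra
is an enveloping algebra. The group algebra of $\UT_r(\Q)$ embeds in it by
evaluation at points.

Let $\Phi$ be a finite sum of products of elements of $G_0$ and power series
in $k-1$, where $k\in G_0$. Suppose that the image of $\Phi$ in $\cO_0^*$ is
nonzero. The transpose of the action of $\Phi$ on $\cO_0$ is right
multiplication by this image, which is injective. So $\Phi$ is surjective on
$\cO_0$. The module $\cO_0\otimes\cO$ has a continuous ascending chain of
$G_0$-submodules with successive quotients $\cO_0$. By transfinite induction,
$\Phi$ is surjective on it, and by \eqref{eq:surjection} it is surjective on
$\cO$.

The same conclusion applies to the operator obtained from $\Phi$ by reversing
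products and inverting group elements, since the antipode of $\cO_0^*$ is
bijective. Transposing, we see that $\Phi$ is injective on $\cO^*$.

Taking $S$ to contain the support of a nonzero element of $\Q G$ proves (1).

\emph{Step 2: independence.}
Let $p=\sum p_gg$ and $q=\sum q_gg$ be elements of $\Q G$, not both zero. We
must show that $\Phi=pf(k-1)-q$ is injective on $\cO^*$. By (1), we may assume
that $p\neq0$. Let $S$ contain $1$, $k$ and both supports, and identify its
elements with their matrices. By Step~1, it suffices to show that $\Phi\neq0$
in $\cO_0^*$.

Let $C=\{k^s\}$ be the one-parameter subgroup of $\UT_r$ through $k\neq1$.
Its left cosets are pairwise disjoint closed subvarieties, each isomorphic to
the affine line. Choose $a$ in the support of $p$. By the Chinese remainder
theorem, for every polynomial $\chi\in\Q[s]$ there is $\varphi\in\cO_0$ that
satisfies $\varphi(ak^s)=\chi(s)$ and vanishes on all other cosets meeting
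$S$.

Identify $\Q[s]^*$ with $\Q[[x]]$ so that $x^n$ is dual to $\binom sn$.
Evaluation at $\sigma\in\Q$ then corresponds to $(1+x)^\sigma$. The functional
$gf(k-1)$ depends only on the restriction of a function to $gC$. Hence
$\Phi(\varphi)$ is the value on $\chi$ of the series
\[
 \Bigl(\sum_\sigma p_{ak^\sigma}(1+x)^\sigma\Bigr)f(x)
 -\sum_\sigma q_{ak^\sigma}(1+x)^\sigma.
\]
Both sums are finite and run over rational $\sigma$, so they are algebraic
over $\Q(x)$. The first sum is nonzero by the choice of $a$. Since $f$ is
transcendental, the displayed series is nonzero. Thus $\Phi\neq0$.
\end{proof}

\section{Nontriviality of the iterated words}\label{sec:detect}

Throughout this section, $H$ is a countable group such that:
\begin{enumerate}
\item[(H1)] $H_2(H;\Q)=0$ and $\dim H_1(H;\Q)\geq2$;
\item[(H2)] every homomorphism $F\to H$ extends to a homomorphism $L\to H$.
\end{enumerate}
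Fix a homomorphism $\eta\colon F\to H$ that is injective on $H_1(-;\Q)$.

\subsection{A series of solvable quotients}

Define normal subgroups $N_j$ of $H$, with quotients $G_j=H/N_j$, as follows.
Put $N_0=H$. Let $N_{j+1}$ consist of the elements of $N_j$ killed by every
cocycle $H\to W^*$, for every hypercentral $G_j$-module $W$. Thus $N_{j+1}$ is
the common kernel of the associated homomorphisms $H\to W^*\rtimes G_j$. Note
that $N_1$ is the kernel of $H\to H_1(H;\Q)$.

\begin{lemma}\label{lem:tower}
For every $j\geq0$:
\begin{enumerate}
\item $G_j$ is solvable, and $\Q G_j$ is a left and right Ore domain;
\item $G_j$ acts faithfully on a hypercentral module;
\item two homomorphisms $L\to G_j$ that agree on $t,b$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $N_j/N_{j+1}$ embeds in a product of rational vector spaces. So $G_j$
is poly-(torsion-free abelian), and the rational group algebra of such a group
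is an Ore domain \cite[Section~2]{COT}.

(2) Let $W$ be a hypercentral $G_j$-module and $c\colon H\to W^*$ a cocycle.
The formula
\[
 g(v,q)=(gv,\ q+c(g)(gv))
\]
makes $W\oplus\Q$ a hypercentral $G_{j+1}$-module. An element $g\in N_j$ acts
trivially on it only if $c(g)=0$. For each nontrivial element of
$N_j/N_{j+1}$, choose such a module on which it acts nontrivially. Their
direct sum with a faithful hypercentral $G_j$-module is faithful for
$G_{j+1}$.

(3) Suppose that two homomorphisms $L\to G_{j+1}$ agree on $t,b$. By induction
they induce the same map to $G_j$. For $W$ and $c$ as in (2), the cocycle $c$
factors through $G_{j+1}$. Its two pullbacks to $L$ take values in the same
$L$-module and agree on $t,b$. By Lemma~\ref{lem:cocycles}(2) they are equal.
Since these cocycles and the map to $G_j$ separate the points of $G_{j+1}$,
the homomorphisms are equal.
\end{proof}

\subsection{The inductive step}

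\begin{proposition}\label{prop:step}
Let $k\in H\setminus N_j$. There is an element $n\in H$ such that $m=[k,n]$
has the following properties.
\begin{enumerate}
\item Neither $m$ nor $[k,m]$ belongs to $N_{j+1}$.
\item If $\iota\colon L\to H$ satisfies $\iota(t)=k$ and $\iota(b)=m$, then
$\iota(w)\notin N_{j+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $U=\Q G_j$. Let $\cO$ be the $G_j$-module given by
Proposition~\ref{prop:divisible}, and put $M=\cO^*$.

\emph{Step 1: the choice of $m$.}
The kernel $V$ of $F\xrightarrow{\eta}H\to G_j$ is nontrivial, because $G_j$
is solvable. Since $V$ is free, there is $r\in V\setminus[V,V]$. By the Magnus
embedding theorem, one of the two Fox derivatives of $r$ has nonzero image in
$\Z[F/V]\subseteq U$. Let $\zeta\in\{t,b\}$ be the corresponding generator,
let $\zeta'$ be the other one, and let $\partial\in U$ be the image of
$\partial r/\partial\zeta$. Put
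\[
 n=\eta(r)\in N_j,\qquad m=[k,n]\in N_j.
\]

Choose $0\neq\lambda\in M$. By Lemma~\ref{lem:cocycles}(1), there is a cocycle
$c\colon H\to M$ with $c(\eta\zeta)=\lambda$ and $c(\eta\zeta')=0$. Then
$c(n)=\partial\lambda$, and \eqref{eq:commutator} gives
\[
 c(m)=(k-1)\partial\lambda,\qquad c([k,m])=(k-1)^2\partial\lambda.
\]
Both values are nonzero by Proposition~\ref{prop:divisible}(1). This proves
(1).

\emph{Step 2: the values of $c$ on $\iota(L)$.}
Put $Y=\iota(\xi_y)$ and $Z=\iota(\xi_u)$, so that
\[
 \iota(w)=[m,Y][k,Z].
\]
By Lemma~\ref{lem:tower}(3), the composite $L\xrightarrow{\iota}H\to G_j$ is
the map $z\mapsto k^{e(z)}$. In particular, $Y,Z\in N_j$. By \eqref{eq:pi},
the map
\[
 z\longmapsto\pi(z)|_{x=k-1}\,c(m)+c(k^{e(z)})
\]
is a cocycle $L\to M$. It agrees with $c\circ\iota$ on $t$ and $b$, hence
everywhere by Lemma~\ref{lem:cocycles}(2). Therefore
\[
 c(Y)=f(k-1)\,c(m),\qquad c(Z)=0.
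\]
By Proposition~\ref{prop:divisible}(2), the elements $c(m)$ and $c(Y)$ are
linearly independent over $U$.

\emph{Step 3: a cocycle that detects $Y$ alone.}
Let $D$ be the division ring of fractions of $U$. The images of $c(m)$ and
$c(Y)$ in $D\otimes_UM$ are linearly independent over $D$. So there is a
$U$-linear map $\kappa\colon M\to D$ with
\[
 \kappa(c(m))=0,\qquad\kappa(c(Y))=1.
\]

Choose $v\in\cO$ on which the nonzero functional $c(m)$ does not vanish. We
claim that there is a $U$-linear map $\psi\colon D\to\cO$ with $\psi(1)=v$.
The ring $D$ is countable, and any finite set of its elements has a common
right denominator. Hence $D$ is an increasing union of free cyclic modules
$Ud_i$, where $d_0=1$ and $d_i=u_id_{i+1}$ for some nonzero $u_i\in U$. By
Proposition~\ref{prop:divisible}(1), we can choose $v_0=v$ and successively
$v_{i+1}\in\cO$ with $u_iv_{i+1}=v_i$. The assignment $d_i\mapsto v_i$ defines
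$\psi$.

Since $k-1$ is surjective on $\cO$, there is $\varphi\in\cO$ with
$(k-1)\varphi=\psi\kappa c(k)$. Define a cocycle $\theta\colon H\to\cO$ by
\[
 \theta(g)=\psi\kappa c(g)-(g-1)\varphi.
\]
The last term is zero for $g\in N_j$. Thus $\theta$ vanishes on $N_{j+1}$, and
\begin{equation}\label{eq:theta}
 \theta(k)=\theta(m)=\theta(Z)=0,\qquad\theta(Y)=v.
\end{equation}

\emph{Step 4: detection of $\iota(w)$.}
Extend the action of $H$ on $\cO$ to $W=\cO\oplus\Q\varepsilon$ by
$g\varepsilon=\varepsilon+\theta(g)$. Then $W$ is a hypercentral
$G_{j+1}$-module. The elements $m,Y,Z$ act trivially on $\cO$. By
\eqref{eq:theta}, $m$ and $Z$ act trivially on $W$, while
\begin{equation}\label{eq:epsilon}
 k\varepsilon=\varepsilon,\qquad Y^{-1}\varepsilon=\varepsilon-v.
\end{equation}

Extend $\lambda$ to a functional $\lambda'\in W^*$. By
Lemma~\ref{lem:cocycles}(1), there is a cocycle $c'\colon H\to W^*$ with
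$c'(\eta\zeta)=\lambda'$ and $c'(\eta\zeta')=0$. Its composite with the
restriction map $W^*\to\cO^*$ agrees with $c$ on $\eta(F)$, and in particular
on $n$. By \eqref{eq:commutator}, this composite also agrees with $c$ on
$m=[k,n]$. Hence
\[
 c'(m)(v)=c(m)(v)\neq0.
\]
Since $m$ and $Z$ act trivially on $W^*$, \eqref{eq:commutator} gives
\[
 c'(\iota(w))=(1-Y)c'(m)+(k-1)c'(Z).
\]
Evaluating on $\varepsilon$ and using \eqref{eq:epsilon}, we obtain
\[
 c'(\iota(w))(\varepsilon)
 =c'(m)(\varepsilon-Y^{-1}\varepsilon)
  +c'(Z)(k^{-1}\varepsilon-\varepsilon)
 =c'(m)(v)\neq0.
\]
The cocycle $c'$ vanishes on $N_{j+2}$ by definition. Thus
$\iota(w)\notin N_{j+2}$.
\end{proof}

\begin{proposition}\label{prop:long}
For every $\alpha<\omega^\omega$, the group $\gamma_\alpha(H)$ is not
solvable.
\end{proposition}

\begin{proof}
We construct elements
\[
 k_i\in K_{\omega^i}(H)\setminus N_{2i+1},\qquad i\geq0.
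\]
Take $k_0=\eta(t)$. Given $k_i$, let $m_i$ be the element supplied by
Proposition~\ref{prop:step} for $k=k_i$ and $j=2i+1$. It lies in
$K_{\omega^i}(H)$, because this subgroup is normal. By (H2), there is a
homomorphism $\iota\colon L\to H$ with $\iota(t)=k_i$ and $\iota(b)=m_i$. Put
$k_{i+1}=\iota(w)$. Lemmas~\ref{lem:depth} and~\ref{lem:L} give
$k_{i+1}\in K_{\omega^{i+1}}(H)$, and Proposition~\ref{prop:step}(2) gives
$k_{i+1}\notin N_{2i+3}$.

Put $N_\omega=\bigcap_jN_j$. By \eqref{eq:K-gamma} and
Proposition~\ref{prop:step}(1), we have
$m_i\in\gamma_{\omega^i}(H)\setminus N_\omega$. Hence
$\gamma_\alpha(H)\not\subseteq N_\omega$ for every $\alpha<\omega^\omega$.

Now let $A$ be any normal subgroup of $H$ not contained in $N_\omega$. Apply
Proposition~\ref{prop:step}(1) to an element $k\in A\setminus N_\omega$. Then
$m\in A$, so $[k,m]\in[A,A]\setminus N_\omega$. By induction, no term of the
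derived series of $A$ is contained in $N_\omega$. Thus $A$ is not solvable.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}}
\label{sec:proofs}

\begin{lemma}\label{lem:countable}
Every countable subgroup of an $H\Z$-local group $\Gamma$ is contained in a
countable subgroup $H$ that satisfies \textup{(H2)} and for which
$H_q(H)\to H_q(\Gamma)$ is injective for $q=1,2$.
\end{lemma}

\begin{proof}
Let $A\subseteq\Gamma$ be a countable subgroup. There are countably many
homomorphisms $F\to A$. By Lemma~\ref{lem:L}, each extends to a homomorphism
$L\to\Gamma$, whose image is countable. The groups $H_1(A)$ and $H_2(A)$ are
also countable. Since homology commutes with direct limits, a class that dies
in $\Gamma$ already dies in a countable subgroup containing $A$.

So there is a countable subgroup $A'\supseteq A$ that contains all these
images and kills all these classes. The union of
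$A\subseteq A'\subseteq A''\subseteq\cdots$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $H_2(G;\Q)=0$ and $\dim H_1(G;\Q)\geq2$. By (B1), the
$H\Z$-local group $\Gamma=E_RG$ satisfies the same two conditions. Apply
Lemma~\ref{lem:countable} to a subgroup generated by two elements that are
independent in $H_1(\Gamma;\Q)$. The resulting group $H$ satisfies (H1) and
(H2). Since $\gamma_\alpha(H)\subseteq\gamma_\alpha(\Gamma)$, the assertion
follows from Proposition~\ref{prop:long}.

If $G$ has a noncyclic free quotient, then a free group $F$ of rank two is a
retract of $G$. By functoriality, $E_RF$ is a retract of $E_RG$. Hence
$\gamma_\alpha(E_RF)$ embeds in $\gamma_\alpha(E_RG)$, and the first case
applies to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $F$ be any noncyclic free group. By Theorem~\ref{thm:B},
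$\gamma_\alpha(E_RF)\neq1$ for all $\alpha<\omega^\omega$. This proves (1).

By (B2), the lower central series of $EF$ cannot become constant at a
nontrivial term. So $\gamma_\alpha(EF)\neq\gamma_{\alpha+1}(EF)$ for
$\alpha<\omega^\omega$. Since $H_2(EF)=0$ by (B1), the five-term exact
sequence gives
\[
 H_2(EF/\gamma_\alpha(EF))\cong\gamma_\alpha(EF)/\gamma_{\alpha+1}(EF),
 \qquad\alpha\geq2.
\]
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $F$ be free of rank two. Apply Lemma~\ref{lem:countable} to the image of
$F$ in $EF$, and call the resulting subgroup $P$. Then $H_2(P)$ embeds in
$H_2(EF)=0$. The composite $H_1(F)\to H_1(P)\to H_1(EF)$ is an isomorphism and
its second map is injective, so $H_1(F)\cong H_1(P)$. Stallings' theorem now
gives (1). Assertion (2) holds because $P$ is a subgroup of the transfinitely
nilpotent group $EF$. Finally, $P$ satisfies (H1) and (H2), so (3) is
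Proposition~\ref{prop:long}.
\end{proof}

\end{document}
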